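# An Onsager Theorem for Each Helical Channel in Three-Dimensional Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the joint cascade described by Chen, Chen and Eyink, energy transfer drives the helicities of the $+$ and $-$ helical modes to infinity together, and the two contributions cancel. That result was obtained from assumed $-5/3$ laws for the energy and helicity spectra, which already make the two channels equal to leading order. Here the growth in both channels is derived from the Navier–Stokes equation, with no hypothesis on the helicity spectrum. It is proved that, up to terms vanishing with the viscosity $\nu$, the energy dissipation is at most a universal constant times the rms velocity times a fourth-moment version of the helicity of *either one* channel. Anomalous dissipation therefore requires each channel to be rough, whereas earlier Onsager-type theorems constrain only the rougher one. The structure-function exponents of the two channels satisfy $\zeta_4^\pm\le2$. If the full velocity has $\zeta_3\ge1$, they satisfy $\zeta_p^\pm\le p/3$ for all $p\ge4$. A Kolmogorov upper bound on one structure function implies the laws $\nu^{-1/4}$ for the partial helicities and $\nu^{-3/4}$ for their dissipations, as two-sided inequalities. For intermittent flows obeying Nelkin's relation, the anomalous exponents of the two channels coincide at the order where $p+\zeta_p=5$. The results hold for steady states and for Leray solutions.

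## 1 Introduction

An incompressible velocity field in three dimensions is the sum of a right-handed and a left-handed part, $\mathbf v=\mathbf v^++\mathbf v^-$ [1]. The two quadratic invariants of the inviscid dynamics split accordingly:
$$E=E^++E^-,\qquad H=\langle\mathbf v\cdot\boldsymbol\omega\rangle=H^+-H^-.\tag{1.1}$$
Here $\boldsymbol\omega=\nabla\times\mathbf v$, and the partial spectra obey $H^\pm(k)=2kE^\pm(k)$. Thus energy that moves to high wavenumber in one channel carries a growing helicity, which must be compensated in the other.

Brissaud et al. [2] and Kraichnan [3] proposed that the energy input $\varepsilon$ and helicity input $\delta$ cascade together to small scales. Ditlevsen and Giuliani [4] noticed that the helicity dissipations $D_H^\pm$ of the separate channels then diverge as $\nu\to0$. They argued that the helicity cascade ends at $k_H=(|\delta|/\nu)^{3/7}\varepsilon^{-2/7}$, well before the Kolmogorov wavenumber $k_E=\varepsilon^{1/4}\nu^{-3/4}$. Chen, Chen and Eyink [5] replied that the divergent parts cancel, and identified this cancellation as the mechanism of the joint cascade. With $D_E^\pm$ the partial energy dissipations, they found
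$$H^\pm\sim\varepsilon^{3/4}\nu^{-1/4},\qquad D_H^\pm\sim\varepsilon^{5/4}\nu^{-3/4},\qquad D_E^\pm\sim\varepsilon.\tag{1.2}$$
Their derivation assumes the spectra
$$E(k)\sim\varepsilon^{2/3}k^{-5/3},\qquad H(k)\sim\delta\,\varepsilon^{-1/3}k^{-5/3},\tag{1.3}$$
cut off at $k_E$. The relative helicity then decays as $1/k$, so the equal participation of the two channels is part of the hypothesis.

Later numerical work supports this picture [6,7]. It also shows that removing one channel reverses the energy cascade [8], and that restoring a small fraction of the missing modes restores the forward flux [9].

The rigorous results fall into two groups. The first concerns regularity at fixed viscosity. Biferale and Titi [10] proved global regularity of the dynamics projected onto one channel, and Neustupa and Penel [11] gave criteria involving one helical part of the vorticity. Lei, Lin and Zhou [12] wrote the helicity balance as an identity between critical norms of $\mathbf v^+$ and $\mathbf v^-$. Lerner and Vigneron [13] showed that the two parts can blow up only together.

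The second group concerns the limit $\nu\to0$. It includes the dissipation bound of Doering and Foias [14], its dependence on the helicity of the force [15], and the Onsager singularity theorems [16–18]. In particular, Drivas and Eyink [17] proved for Leray solutions that anomalous dissipation requires $\zeta_p\le p/3$ for $p\ge3$. Since $\zeta_p=\min(\zeta_p^+,\zeta_p^-)$, this allows one channel to be arbitrarily smooth. The usual flux estimate cannot be applied to one channel, because triads lying entirely in the other also carry energy.

Our main result is a bound by one channel alone. For **each** choice of sign,
$$\varepsilon\le C\,U\,\mathcal H^\pm+O(\nu^{1/3}).\tag{1.4}$$
Here $U$ is the rms velocity, $C$ is universal, and $\mathcal H^\pm$ is the partial helicity with the variance at each scale replaced by the square root of the fourth moment. No scaling law, isotropy or closure is assumed. The same method gives a singularity theorem for each channel, a proof of (1.2) from a single mirror-symmetric upper bound, and the intermittency correction to the law for $D_H^\pm$. To our knowledge these results are new. As in all Onsager-type theorems, anomalous dissipation is a hypothesis wherever it is used.

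The paper is organized as follows. Section 2 defines the averages and recalls the helicity balance. Section 3 develops a filtering argument. We introduce band-passed helical fields in subsection 3.1, study their dynamics in 3.2, prove the basic inequality in 3.3, and treat Leray solutions in 3.4. Section 4 draws the consequences for scaling. Subsection 4.1 proves (1.4) and 4.2 proves the singularity theorem. Kolmogorov and anomalous scaling are treated in 4.3 and 4.4, and 4.5 compares the bounds with exact solutions. Section 5 gives our conclusions.

## 2 Spectral Balances

### 2.1 Helical Decomposition and Averages

We consider zero-mean solutions of
$$\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla p+\nu\nabla^2\mathbf v+\mathbf f,\qquad\nabla\cdot\mathbf v=0,\tag{2.1}$$
in a periodic box of side $2\pi$, with $0<\nu\le1$. The force is smooth, solenoidal and of zero mean. Put $\Lambda=(-\nabla^2)^{1/2}$ and $\mathbf v^\pm=P^\pm\mathbf v$, where
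$$P^\pm(\mathbf k)=\frac12\left(I-\frac{\mathbf k\otimes\mathbf k}{k^2}\pm\frac{i\,\mathbf k\times}{k}\right).$$
Then $\nabla\times\mathbf v^\pm=\pm\Lambda\mathbf v^\pm$.

The bracket $\langle\cdot\rangle$ may have either of two meanings.

- **(S)** The volume and ensemble average in a statistically steady state of smooth solutions. All moments of $\mathbf v$, $\mathbf f$ and their derivatives are assumed finite at each fixed $\nu$.
- **(T)** The volume and time average over $[0,T]$ of any Leray–Hopf solution started from rest.

In case (T) we first suppose that the solution is smooth, and remove this assumption in subsection 3.4. We write $\|g\|_p=\langle|g|^p\rangle^{1/p}$ and
$$U=\|\mathbf v\|_2,\qquad D_E^\pm=\nu\|\nabla\mathbf v^\pm\|_2^2,\qquad\varepsilon=D_E^++D_E^-,\qquad H^\pm=\|\Lambda^{1/2}\mathbf v^\pm\|_2^2.$$
We exclude the trivial case $\varepsilon=0$.

### 2.2 Total Balance of Helicity

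Define
$$X^\pm=\|\Lambda^{3/2}\mathbf v^\pm\|_2^2,\qquad X=X^++X^-,\qquad Y=\|\Lambda^{3/2}\mathbf f\|_2^2,$$
so that $D_H^\pm=2\nu X^\pm$. The nonlinearity conserves helicity, and therefore [5,12]
$$D_H^+-D_H^-=\delta.\tag{2.2}$$
In case (S), $\delta=2\langle\mathbf f\cdot\boldsymbol\omega\rangle$. In case (T), $\delta=2\langle\mathbf f\cdot\boldsymbol\omega\rangle-H(T)/T$, where $H(t)$ is the instantaneous helicity per unit volume.

A family of solutions with $\nu\to0$ will be called *driven at large scales* if $U$, $Y$ and $\delta$ remain bounded. Since $|\langle\mathbf f\cdot\boldsymbol\omega\rangle|\le UY^{1/2}$, the condition on $\delta$ is automatic in a steady state. It is also harmless for long time averages with a force bounded in time. Indeed, the energy inequality bounds the time mean of $|H(t)|$ at fixed $\nu$, so $|H(T)|\le T$ outside a set of times of zero density.

Equation (2.2) does not by itself make the weaker channel rough. An arbitrarily small amplitude at a sufficiently high wavenumber can supply any value of $D_H^-$. Our task is to show that the dynamics forbids this.

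## 3 Filtering Approach

### 3.1 Band-Passed Helical Fields

From the Gaussian filter we form the fields
$$\mathbf w_\ell^\pm=\ell^4\nabla^4e^{\ell^2\nabla^2}\mathbf v^\pm=\Psi_\ell^\pm*\mathbf v.\tag{3.1}$$
The convolution is over $\mathbb R^3$, with $\Psi^\pm_\ell(\mathbf r)=\ell^{-3}\Psi^\pm(\mathbf r/\ell)$. The matrix kernel $\Psi^\pm$ has symbol $k^4e^{-k^2}P^\pm(\mathbf k)$. This is a Gaussian times a function homogeneous of degree four and smooth away from the origin. Hence $\Psi^\pm$ is smooth and
$$|\Psi^\pm(\mathbf r)|\le C(1+r)^{-7},\qquad|\nabla\Psi^\pm(\mathbf r)|\le C(1+r)^{-8}.\tag{3.2}$$
The moments of $\Psi^\pm$ and $\nabla\Psi^\pm$ of order at most two vanish.

Parseval's equality gives, for $n=1,2,3$,
$$\int_0^\infty\|\mathbf w_\ell^\pm\|_2^2\,\frac{d\ell}{\ell^{n+1}}=c_n\|\Lambda^{n/2}\mathbf v^\pm\|_2^2,\qquad c_n=\int_0^\infty z^{7-n}e^{-2z^2}dz.\tag{3.3}$$

Let $\Delta_{\mathbf r}\mathbf v(\mathbf x)=\mathbf v(\mathbf x-\mathbf r)-\mathbf v(\mathbf x)$. Bounds on increments will always be assumed for all $\mathbf r$. If either $\|\Delta_{\mathbf r}\mathbf v\|_p$ or $\|\Delta_{\mathbf r}\mathbf v^\pm\|_p$ is at most $Ar^s$, with $0\le s\le1$, then the vanishing means of the kernels give
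$$\|\mathbf w_\ell^\pm\|_p+\ell\|\nabla\mathbf w_\ell^\pm\|_p\le CA\ell^s.\tag{3.4}$$

We shall use the strain rates and viscous lengths
$$\Gamma_q=\|\nabla\mathbf v\|_q,\qquad\eta_q=(\nu/\Gamma_q)^{1/2},\qquad 2\le q<\infty.$$
In particular, $\eta_2=1/k_E$ is the Kolmogorov scale $\eta$. The strain obeys an interpolation inequality of Gagliardo–Nirenberg type.

**Lemma 1.** *Suppose $\|\Delta_{\mathbf r}\mathbf v\|_m\le Ar^s$, with $0\le s<1$ and $2\le m\le\infty$. Put*
$$\theta=\frac{2-2s}{3-2s},\qquad q_*=\frac{3-2s}{1-s+1/m}.\tag{3.5}$$
*If $q=2$ or $2<q<q_*$, then $\Gamma_q\le CA^{1-\theta}X^{\theta/2}$.*

*Proof.* With $\mathbf w_\ell=\mathbf w_\ell^++\mathbf w_\ell^-$ we have $\mathbf v=2\int_0^\infty\mathbf w_\ell\,d\ell/\ell$, and
$$\|\nabla\mathbf w_\ell\|_m\le CA\ell^{s-1},\qquad\|\nabla\mathbf w_\ell\|_2\le CX^{1/2}\ell^{1/2}.$$
Choose $\ell_1$ so that $A\ell_1^{s-1}=X^{1/2}\ell_1^{1/2}$. The common value is $S=A^{1-\theta}X^{\theta/2}$.

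Note that $1/q_*=\theta/2+(1-\theta)/m$. We can therefore write $1/q=\mu/2+(1-\mu)/m$ with $\theta<\mu\le1$. For $\ell>\ell_1$, the first bound gives $\|\nabla\mathbf w_\ell\|_q\le CS(\ell/\ell_1)^{s-1}$. For $\ell<\ell_1$, Hölder's inequality gives
$$\|\nabla\mathbf w_\ell\|_q\le CS(\ell/\ell_1)^{(\mu-\theta)(3/2-s)}.$$
Both bounds are integrable against $d\ell/\ell$ on their ranges. ∎

### 3.2 Dynamics of the Filtered Fields

Filtering (2.1) eliminates the pressure and yields
$$(\partial_t+\mathbf v\cdot\nabla)\mathbf w_\ell^\pm=\nu\nabla^2\mathbf w_\ell^\pm+\mathbf N_\ell^\pm+\Psi_\ell^\pm*\mathbf f,\tag{3.6}$$
where
$$\mathbf N_\ell^\pm=-\int d\mathbf r\;\partial_j\Psi_\ell^\pm(\mathbf r)\,\Delta_{\mathbf r}v_j\,\Delta_{\mathbf r}\mathbf v.\tag{3.7}$$
To check (3.7), observe that $\mathbf v\cdot\nabla\mathbf w_\ell^\pm-\Psi_\ell^\pm*\partial_j(v_j\mathbf v)$ is the same integral with last factor $\mathbf v(\mathbf x-\mathbf r)$. One may subtract $\mathbf v(\mathbf x)$ from that factor, because $\int\partial_j\Psi^\pm_\ell\,\Delta_{\mathbf r}v_j\,d\mathbf r=0$ by incompressibility. Commutator formulas of this kind go back to [16].

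Below the viscous length, the damping in (3.6) can be balanced only where the strain is unusually large. This suggests that activity at such scales is sparse, in line with Kraichnan's argument for dissipation-range intermittency [19] and Vasseur's derivative estimates [20]. The next lemma is the form of this idea that we need. Its proof treats $\ell^2$ as a diffusion time, a device used for the turbulent stress by Johnson [21].

**Lemma 2.** *Let $2\le q<\infty$, $1/a=1/2+1/q$ and $Z=X+Y/\Gamma_q^2$. There is a function $y(\ell)\geq 0$ such that*
$$\|\mathbf w_\ell^\pm\|_a\le(\ell/\eta_q)^2\,\ell^{3/2}y(\ell),\qquad\int_0^\infty y^2\,\frac{d\ell}\ell\le CZ.\tag{3.8}$$

*Proof.* We first estimate the source terms. For $\mathbf u=\mathbf v$ or $\mathbf f$, set
$$b_{\mathbf u}(\ell)^2=\sum_{\mathbf k}\min\{(k\ell)^2,(k\ell)^4\}\,\langle|\hat{\mathbf u}(\mathbf k)|^2\rangle.$$
Termwise integration gives
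$$\int_0^\infty b_{\mathbf v}^2\,\frac{d\ell}{\ell^4}=2X,\qquad\int_0^\infty b_{\mathbf f}^2\,\frac{d\ell}{\ell^4}=2Y.\tag{3.9}$$
Write $\Delta_{\mathbf r}\mathbf v=-\mathbf L+\mathbf R$, where $\mathbf L=(\mathbf r\cdot\nabla)\mathbf v(\mathbf x)$. The inequality $|e^{-iz}-1+iz|\le2\min(|z|,z^2)$ shows that
$$\|\mathbf R\|_2\le2(1+r/\ell)^2b_{\mathbf v}(\ell).$$
Also, $\|\mathbf L\|_q$ and $\|\Delta_{\mathbf r}\mathbf v\|_q$ are at most $r\Gamma_q$. Now substitute
$$\Delta_{\mathbf r}v_j\,\Delta_{\mathbf r}\mathbf v=L_j\mathbf L+\Delta_{\mathbf r}v_j\,\mathbf R-R_j\mathbf L$$
into (3.7). The first term is quadratic in $\mathbf r$ and integrates to zero. Hölder's inequality and (3.2) bound the other two. For the force we use $a\le2$ and Parseval's equality. Thus
$$\|\mathbf N_\ell^\pm\|_a\le C\Gamma_q\,b_{\mathbf v}(\ell),\qquad\|\Psi_\ell^\pm*\mathbf f\|_a\le Cb_{\mathbf f}(\ell).\tag{3.10}$$

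Next put $\tau=\ell^2$ and $\mathbf W=\ell^{-4}\mathbf w_\ell^\pm$. Since $\nabla^2\mathbf W=\partial_\tau\mathbf W$, equation (3.6) becomes the first-order equation
$$(\partial_t+\mathbf v\cdot\nabla-\nu\partial_\tau)\mathbf W=\mathbf g,\qquad\mathbf g=\ell^{-4}(\mathbf N_\ell^\pm+\Psi_\ell^\pm*\mathbf f).$$
Apply the chain rule to $\Phi=(|\mathbf W|^2+\kappa^2)^{a/2}$, with $\kappa>0$, and average. The advection term vanishes. We have $\langle\partial_t\Phi\rangle=0$ in case (S). In case (T) we have $\langle\partial_t\Phi\rangle\ge0$, because $\Phi$ starts at its minimum. Hence
$$-\nu\,\partial_\tau\langle\Phi\rangle\le a\langle\Phi\rangle^{1-1/a}\|\mathbf g\|_a,$$
that is, $-\nu\,\partial_\tau\big(\langle\Phi\rangle^{1/a}\big)\le\|\mathbf g\|_a$.

Integrate from $\tau$ to infinity, where $\mathbf W$ vanishes, and let $\kappa\to0$. By (3.10),
$$\|\mathbf w_\ell^\pm\|_a\le\frac C\nu\int_\ell^\infty\Big(\frac\ell\rho\Big)^4\big[\Gamma_qb_{\mathbf v}(\rho)+b_{\mathbf f}(\rho)\big]\rho\,d\rho=\frac{C\Gamma_q}\nu\,\ell^{7/2}\int_1^\infty\varphi(z\ell)\,\frac{dz}{z^{3/2}},$$
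where $\varphi(\rho)=\rho^{-3/2}[b_{\mathbf v}(\rho)+b_{\mathbf f}(\rho)/\Gamma_q]$. Take $y(\ell)$ to be $C$ times the last integral. By (3.9), $\int\varphi^2d\rho/\rho\le4Z$. Minkowski's inequality in $L^2(d\ell/\ell)$ then gives (3.8). ∎

### 3.3 A Bound by One Helical Channel

We now combine Lemma 2 with the conservation of helicity.

**Theorem 1.** *Let $2\le q<\infty$, $2<p\le\infty$ and $\alpha=2q(1-2/p)$. Define*
$$J^\pm=\int_0^\infty\min(1,\ell/\eta_q)^\alpha\,\|\mathbf w_\ell^\pm\|_p^2\,\frac{d\ell}{\ell^4}.$$
*For each choice of sign, with $C$ depending only on $p$ and $q$,*
$$\tfrac12(D_H^++D_H^-)=\nu X\le|\delta|+\frac{\nu^2Y}\varepsilon+C\nu J^\pm.\tag{3.11}$$

*Proof.* Define $\lambda\in(0,1)$ by $\lambda/(1-\lambda)=\alpha/4$. Then $1/2=\lambda/a+(1-\lambda)/p$. Hölder's inequality and Lemma 2 give
$$\ell^{-3}\|\mathbf w_\ell^\pm\|_2^2\le y(\ell)^{2\lambda}\Big[(\ell/\eta_q)^\alpha\,\ell^{-3}\|\mathbf w_\ell^\pm\|_p^2\Big]^{1-\lambda}.$$
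A second use of Hölder's inequality, now in $\ell$, shows that for every $\ell_0>0$
$$\int_0^{\ell_0}\|\mathbf w_\ell^\pm\|_2^2\,\frac{d\ell}{\ell^4}\le CZ^\lambda\left[\int_0^{\ell_0}(\ell/\eta_q)^\alpha\|\mathbf w_\ell^\pm\|_p^2\,\frac{d\ell}{\ell^4}\right]^{1-\lambda}.\tag{3.12}$$
Take $\ell_0=\eta_q$, and use $\|\cdot\|_2\le\|\cdot\|_p$ at larger scales. By (3.3) and Young's inequality,
$$X^\pm\le CJ^\pm+CZ^\lambda(J^\pm)^{1-\lambda}\le\tfrac14Z+C'J^\pm.$$
The right side still contains the other channel, through $Z$. But (2.2) gives $X\le2X^\pm+|\delta|/2\nu$, so
$$X\le\tfrac12X+\frac Y{2\Gamma_q^2}+2C'J^\pm+\frac{|\delta|}{2\nu}.$$
Since $X$ is finite, the first term can be absorbed on the left. Finally, $\Gamma_q^2\ge\varepsilon/\nu$. ∎

### 3.4 Extension to Leray Solutions

In case (T), the hypotheses used in Section 4 themselves imply smoothness. We verify this with a criterion of the same kind as those in [11,13].

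**Lemma 3.** *In case (T), suppose that for one sign and some $2<n\le5$*
$$\int_0^1\ell^{1-5/n}\|\mathbf w_\ell^\pm\|_n\,\frac{d\ell}\ell<\infty.\tag{3.13}$$
*Then $\mathbf v$ is smooth on $[0,T]$.*

*Proof.* We use two classical facts [22]. A Leray–Hopf solution agrees with the smooth solution while the latter exists. The smooth solution continues as long as its norm in $L^j_tL^d_x$ is finite for some $j,d$ with $2/j+3/d=1$ and $d>3$.

Work on the interval of smoothness, and let $|\cdot|_d$ be the spatial norm at a fixed time. Put
$$d=\frac{3n}{n-2}\ge n,\qquad B(t)=\int_0^\infty|\mathbf w_\ell^\pm|_d\,\frac{d\ell}\ell.$$
We have $\mathbf w_\ell^\pm=4e^{\ell^2\nabla^2/2}\mathbf w^\pm_{\ell/\sqrt2}$. The heat-kernel bound therefore gives $|\mathbf w_\ell^\pm|_d\le C\ell^{1-5/n}|\mathbf w^\pm_{\ell/\sqrt2}|_n$ for $\ell\le1$. Scales $\ell>1$ contribute at most $C|\mathbf v|_2$ to $B$. Hence $B\in L^n(0,T)$ by (3.13).

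Let $h=|\Lambda^{1/2}\mathbf v|_2^2$ and $x=|\Lambda^{3/2}\mathbf v|_2^2$. By conservation of helicity, the nonlinearity produces the two partial helicities at a common rate $R(t)$. We may compute it in the channel satisfying (3.13). By (3.3) and (3.6), it is the volume average of
$$\frac2{c_1}\int_0^\infty\mathbf w_\ell^\pm\cdot\mathbf N_\ell^\pm\,\frac{d\ell}{\ell^2}.$$
With $d'$ conjugate to $d$, formula (3.7) gives $|\mathbf N_\ell^\pm|_{d'}\le C\ell|\nabla\mathbf v|_{2d'}^2$. Sobolev's inequality and interpolation yield
$$|R|\le CB\,|\Lambda^{3/2-1/n}\mathbf v|_2^2\le CB\,h^{1/n}x^{1-1/n}.$$
Consequently
$$\dot h+\nu x\le C_\nu(1+B^n)h+|\Lambda^{1/2}\mathbf f|_2^2.$$
Gronwall's lemma bounds $\sup h$ and $\int x\,dt$. Then $\int|\mathbf v|_6^4\,dt\le C\int hx\,dt$ is finite, and the smooth solution continues. ∎

## 4 Scaling Theory

### 4.1 Growth of the Partial Helicities

Define
$$\mathcal H^\pm=\frac1{c_1}\int_0^\infty\langle|\mathbf w_\ell^\pm|^4\rangle^{1/2}\,\frac{d\ell}{\ell^2}.\tag{4.1}$$
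By (3.3), this is $H^\pm$ with each scale weighted by the square root of its flatness. It is a squared Besov norm of type $B^{1/2}_{4,2}$ of $\mathbf v^\pm$ alone.

**Theorem 2.** *(a) For each sign for which $\mathcal H^\pm$ is finite, with a universal constant $C$,*
$$\varepsilon\le C\left[U\mathcal H^\pm+\nu^{1/3}(U|\delta|)^{2/3}+\nu(UY)^{2/5}\right].\tag{4.2}$$

*(b) Consider a family driven at large scales with $\liminf\varepsilon>0$. If $\|\Delta_{\mathbf r}\mathbf v\|_2\le Ar^s$ uniformly in $\nu$, with $0<s<1$, then for both signs and all small $\nu$*
$$\mathcal H^\pm\ge c\,\nu^{-s/(2-2s)}.\tag{4.3}$$

*Proof.* We may suppose $\mathcal H^\pm<\infty$ in both parts. The Cauchy–Schwarz inequality then gives (3.13) with $n=4$, so Theorem 1 applies. Take $p=4$ and $q=2$. Then $\alpha=2$ and $J^\pm\le c_1\mathcal H^\pm/\eta^2$, whence
$$\nu X\le|\delta|+\nu^2Y/\varepsilon+C(\varepsilon/\nu)^{1/2}\mathcal H^\pm.\tag{4.4}$$
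Hölder's inequality in wavenumber gives $\varepsilon/\nu\le U^{2/3}X^{2/3}$, or $\nu X\ge\varepsilon^{3/2}\nu^{-1/2}/U$. One of the three terms on the right of (4.4) is at least a third of this quantity. The three cases give the three terms of (4.2).

For (b), Lemma 1 with $m=q=2$ gives $\nu X\ge c\,\varepsilon(\varepsilon/\nu)^{1/(2-2s)}$. This diverges, while the first two terms on the right of (4.4) stay bounded. Solving for $\mathcal H^\pm$ gives (4.3). ∎

Part (a) proves (1.4). An upper bound $E(k)\le Ck^{-5/3}$ gives the hypothesis of (b) with $s=1/3$, and then $\mathcal H^\pm\ge c\nu^{-1/4}$. This is the exponent in (1.2). It appears in both channels even if only one is forced.

### 4.2 Singularities in Each Channel

We next allow general structure functions.

**Theorem 3.** *Consider a family driven at large scales. Suppose that, uniformly in $\nu$ and for one sign,*
$$\|\Delta_{\mathbf r}\mathbf v\|_m\le Ar^s,\qquad\|\Delta_{\mathbf r}\mathbf v^\pm\|_p\le Mr^\sigma,$$
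*where $0\le s<1$, $0<\sigma\le1$, $2\le m\le\infty$ and $2<p\le\infty$. With $q_*$ given by (3.5), assume that*
$$3-2\sigma<2q_*(1-2/p).\tag{4.5}$$
*Then*
$$\varepsilon\le C\left(\nu^{1/(3-2s)}+\nu^{(1-3\chi)/(1-\chi)}\right),\qquad\chi=\frac{(1-s)(3-2\sigma)}{2(3-2s)}.\tag{4.6}$$
*In particular, there is no anomalous dissipation if*
$$\sigma>\sigma_c(s):=\frac56-\frac1{3(1-s)}.\tag{4.7}$$

*Proof.* We first check smoothness in case (T). Condition (4.5) implies that $1+\sigma>5/p$ or $1+s>5/m$. Otherwise we would have $3-2\sigma\ge5(1-2/p)$ and $q_*\le5/2$.

In the first alternative, (3.4) gives (3.13) with $n=\min(p,5)$. In the second, if $s>0$, it gives (3.13) with $n=\min(m,5)$. If $s=0$, the second alternative means $m>5$. Then the zero-mean field $\mathbf v$ lies in $L^5_{t,x}$ and is smooth by [22].

Now choose $q$ as in Lemma 1 with $\alpha>3-2\sigma$, which is possible by (4.5). Put $\beta=3/2-\sigma$. By (3.4), the integral $J^\pm$ converges at both ends, and
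$$J^\pm\le CM^2\eta_q^{2\sigma-3}=CM^2(\Gamma_q/\nu)^\beta.\tag{4.8}$$
If $\varepsilon<\nu$ there is nothing to prove. Otherwise Theorem 1 and Lemma 1 give $X\le C\nu^{-1}+C\nu^{-\beta}X^\chi$, where $\chi=\theta\beta/2<1/2$. It follows that
$$X\le C\left(\nu^{-1}+\nu^{-\beta/(1-\theta\beta/2)}\right).\tag{4.9}$$
Substitution into $\varepsilon\le\nu\Gamma_q^2\le C\nu X^\theta$ proves (4.6). Condition (4.7) is the same as $\chi<1/3$. ∎

The hypothesis on $\mathbf v^\pm$ entered only through (3.4). It may therefore be replaced by the same bound on $\mathbf v$.

Define $\zeta_p$ as the supremum of $ps$ over those $s\in[0,1]$ for which $\|\Delta_{\mathbf r}\mathbf v\|_p/r^s$ is bounded in $\mathbf r$ and $\nu$. Define $\zeta_p^\pm$ in the same way from $\mathbf v^\pm$. The projections $P^\pm$ are bounded on $L^p$ for $1<p<\infty$, so $\zeta_p=\min(\zeta_p^+,\zeta_p^-)$.

**Corollary.** *Consider a family driven at large scales for which $\varepsilon$ is not $O(\nu^\gamma)$ for any $\gamma>0$. Then, for both signs:*

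1. *$\zeta_4^\pm\le2$.*
2. *If $\zeta_3\ge1$, then $\zeta_p^\pm\le p/3$ for every $p\ge4$.*
3. *More generally, if $\zeta_m\ge m/3$ for some $m\ge2$, then $\zeta_p^\pm\le p/3$ whenever $4/p+1/m\le4/3$.*

*Proof.* For item 1 take $m=2$, $s=0$ and $p=4$. The hypothesis on $\mathbf v$ holds with $A=2\sup U$. Conditions (4.5) and (4.7) both reduce to $\sigma>1/2$, so such a $\sigma$ is impossible.

For item 3, suppose that some $\sigma>1/3$ were allowed. At $s=1/3$ the condition on $p$ and $m$ reads $2q_*(1-2/p)\ge7/3$, and $\sigma_c=1/3$. Thus (4.5) and (4.7) hold strictly. They persist for $s$ slightly below $1/3$, and (4.6) gives a contradiction. Item 2 is the case $m=3$. ∎

The hypothesis $\zeta_3\ge1$ is the one suggested by the four-fifths law, and it is compatible with intermittency. Under it, Onsager's exponent $1/3$ applies to each chirality separately at every order $p\ge4$.

### 4.3 Kolmogorov Scaling

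We now obtain (1.2) for the partial helicities themselves. The symbol $\asymp$ denotes upper and lower bounds up to positive constants.

**Theorem 4.** *Suppose that for one finite order $m>15/4$, for example $m=4$,*
$$\|\Delta_{\mathbf r}\mathbf v\|_m\le A_0(\varepsilon r)^{1/3}.\tag{4.10}$$
*There is a $c_0>0$ such that, whenever $|\delta|+\nu^2Y/\varepsilon\le c_0\varepsilon k_E$, both channels satisfy*
$$H^\pm\asymp\varepsilon^{3/4}\nu^{-1/4},\qquad D_H^\pm\asymp\varepsilon^{5/4}\nu^{-3/4},\qquad D_E^\pm\asymp\varepsilon.\tag{4.11}$$
*All constants depend only on $m$ and $A_0$.*

For a family driven at large scales with $\liminf\varepsilon>0$, the smallness condition holds at all small $\nu$.

*Proof.* Lemma 3 applies with $n=\min(m,5)$. Take $p=m$ and $s=\sigma=1/3$. Since $m>15/4$, we can choose $q<q_*$ with $\alpha>7/3$. Set
$$X_0=\varepsilon k_E/\nu=\varepsilon^{2/3}\eta^{-7/3}.$$
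Lemma 1, Theorem 1 and (4.8) become
$$1\le\frac{\Gamma_q}{\Gamma_2}\le C\Big(\frac X{X_0}\Big)^{2/7},\qquad\frac X{X_0}\le c_0+C\Big(\frac{\Gamma_q}{\Gamma_2}\Big)^{7/6}.$$
Together these give $X\asymp X_0$ and $\eta_q\asymp\eta$, uniformly for $c_0\le1$. For small $c_0$, equation (2.2) then gives $X^\pm\asymp X_0$. This is the statement about $D_H^\pm$.

Next we locate the scales that contribute to $X^\pm$ in (3.3). Let $Q>1$. By (3.4), the scales $\ell>Q\eta$ contribute at most $CQ^{-7/3}X_0$. By (3.12), the scales $\ell<\eta/Q$ contribute at most $CQ^{-(\alpha-7/3)(1-\lambda)}X_0$. For a sufficiently large fixed $Q$, therefore,
$$\int_{\eta/Q}^{Q\eta}\|\mathbf w_\ell^\pm\|_2^2\,\frac{d\ell}{\ell^4}\ge cX_0.\tag{4.12}$$
Using (3.3) with $n=2$ and $n=1$, we obtain
$$D_E^\pm\ge c\nu\eta X_0=c\varepsilon,\qquad H^\pm\ge c\eta^2X_0=c\,\varepsilon^{3/4}\nu^{-1/4}.$$
The bound $D_E^\pm\le\varepsilon$ is trivial. Splitting the integral for $H^\pm$ at $\ell=\eta$ gives $H^\pm\le C\varepsilon^{2/3}\eta^{-1/3}+C\eta^2X\le C\eta^2X_0$. ∎

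Inequality (4.12) shows that each channel is excited at the Kolmogorov scale with the full Kolmogorov amplitude. Two further predictions of [5] follow.

First, consider a steady state, and let $k$ lie above all forced wavenumbers. The helicity flux into the $\pm$ modes beyond $k$ is
$$\Pi_H^{\pm,>}(k)=D_H^\pm-2\nu\int_0^kk'^2H^\pm(k')\,dk',$$
and there is a similar formula for energy [5]. Hypothesis (4.10) bounds the energy in the octave at $k'$ by $C(\varepsilon/k')^{2/3}$. Summing over octaves and using (4.11), we find
$$\Pi_H^{\pm,>}(k)=D_H^\pm\big[1+O\big((k/k_E)^{7/3}\big)\big],\qquad\Pi_E^{\pm,>}(k)=D_E^\pm\big[1+O\big((k/k_E)^{4/3}\big)\big].\tag{4.13}$$
All four plateaux thus extend to a fixed fraction of $k_E$.

Second, suppose in addition that $\delta\ne0$ and that $H(k)$ does not change sign for $k>k_H$. The same octave bound and (2.2) give $2\nu\int_{k_H}^\infty k^2|H(k)|\,dk\le C|\delta|$. Now
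$$D_E^+-D_E^-=\nu\int_0^\infty kH(k)\,dk,\qquad H^+-H^-=\int_0^\infty H(k)\,dk.$$
Splitting both integrals at $k_H$ and using (4.11) yields
$$D_E^\pm=\frac\varepsilon2\big[1+O\big((k_H/k_E)^{4/3}\big)\big],\qquad\frac{H^+}{H^-}=1+O\big((k_H/k_E)^{1/3}\big).\tag{4.14}$$
A sign condition thus replaces the helicity spectrum in (1.3) in the derivation of asymptotic equipartition.

### 4.4 Anomalous Scaling

Intermittency violates (4.10), but Theorem 1 still applies. Suppose only that $\zeta_6>0$. By Hölder's inequality, $\zeta_p$ is positive and concave on $[2,6]$. Also $\zeta_p\le p$. There is therefore a unique $p_*\in[5/2,5)$ with
$$p_*+\zeta_{p_*}=5,\tag{4.15}$$
and $p+\zeta_p>5$ for $p_*<p\le6$.

Nelkin's multifractal relation [23] predicts $\langle|\nabla\mathbf v|^n\rangle\sim\nu^{n-p}$, where $p+\zeta_p=2n$. We take its lower bound at $n=5/2$ as a hypothesis. This hypothesis makes no reference to the helical decomposition.

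**Theorem 5.** *Consider a family driven at large scales with $\liminf\varepsilon>0$ and $\zeta_6>0$. If*
$$\langle|\nabla\mathbf v|^{5/2}\rangle\ge\nu^{5/2-p_*+o(1)},\tag{4.16}$$
*then*
$$\zeta_{p_*}^+=\zeta_{p_*}^-=5-p_*,\qquad D_H^\pm=\nu^{3-p_*+o(1)}.\tag{4.17}$$

*Proof.* Take $m$ slightly above $p_*$, and choose $s$ with $5/m-1<s<\zeta_m/m$. By continuity of $\zeta_m$, we have $s\to s_*=5/p_*-1$ as $m\downarrow p_*$. The inequality $1+s>5/m$ is equivalent to $q_*>5/2$. It also implies (4.5) for $p=m$ and $\sigma=s$.

With these choices $\chi=(1-s)/2$. Since $\varepsilon$ does not vanish, (4.6) requires $s\le1/3$. Hence $p_*\ge15/4$. The second exponent in (4.9) is $(3-2s)/(1+s)$, which tends to $p_*-2>1$. Therefore $X\le\nu^{2-p_*+o(1)}$.

In the other direction, (4.16) reads $\Gamma_{5/2}\ge\nu^{-(1-s_*)/(1+s_*)+o(1)}$. Lemma 1 gives $X\ge c\,\Gamma_{5/2}^{(3-2s)/(1-s)}$. Letting $m\downarrow p_*$, we conclude that
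$$X=\nu^{2-p_*+o(1)}.\tag{4.18}$$
Since $D_H^\pm=\nu X\pm\delta/2$, this proves the second assertion.

Both exponents $\zeta_{p_*}^\pm$ are at least $\zeta_{p_*}=5-p_*$. Suppose that one is larger. That channel then satisfies the hypothesis of Theorem 3 with $p=p_*$ and some $\sigma>s_*$. Condition (4.5) holds, because $q_*>5/2$ and
$$3-2\sigma<3-2s_*=5(1-2/p_*).$$
The exponent $\beta/(1-\theta\beta/2)$ in (4.9) is continuous in $s$ and strictly increasing in $\beta$. It equals $p_*-2$ at $s=\sigma=s_*$. For our $\sigma>s_*$ and for $m$ close to $p_*$, it is therefore less than $p_*-2$. This contradicts (4.18). ∎

Kolmogorov scaling gives $p_*=15/4$ and returns the law $\nu^{-3/4}$. The She–Lévêque exponents [24] give $p_*\approx3.78$, and hence approximately $\nu^{-0.78}$. The equality of exponents in (4.17) is an exact restoration of mirror symmetry at the order $p_*$, whatever the size of the intermittency correction.

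### 4.5 Comparison with Exact Solutions

Two helical waves show that the leading terms of our inequalities cannot be reduced. Let $\mathbf h^\pm(\phi)=(\cos\phi,\mp\sin\phi,0)$. For integers $0<k<K$ take
$$\mathbf v=a_+\mathbf h^+(kz)+a_-\mathbf h^-(Kz),\qquad K^3a_-^2=k^3a_+^2.\tag{4.19}$$
The nonlinearity vanishes, so this is a steady solution with $\mathbf f=-\nu\nabla^2\mathbf v$. It has
$$\delta=0,\qquad U\asymp a_+,\qquad\varepsilon\asymp\nu k^2a_+^2,\qquad Y\le\nu^2K^4X.$$
The modulus of $\mathbf w_\ell^-$ is constant in space, so $\mathcal H^-=Ka_-^2$.

Choose $K\approx\gamma k_E$, with $\gamma$ small and fixed. The force term in (3.11) is then $O(\gamma^4)$ times the left side. Moreover,
$$U\mathcal H^-\asymp\gamma^{-2}\varepsilon,\qquad\nu(UY)^{2/5}\le C\gamma^{8/5}\varepsilon.$$
Thus (4.2) and (4.4) are attained up to constants by their leading terms.

Finally take $a_+=k^{-s}$ and $k\approx\nu^{-1/(2-2s)}$, with $0\le s<1/3$. Then $k\ll K$, $\varepsilon\asymp1$ and $a_-\asymp K^{-\sigma_c(s)}$. The velocity is uniformly of class $C^s$, and $\mathbf v^-$ is uniformly of class $C^{\sigma_c(s)}$. These solutions lie on the critical curve (4.7), including its endpoint $\sigma_c(0)=1/2$.

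Their forces act at small scales, however, and $Y$ is unbounded. They establish the sharpness of the inequalities, but not the optimality of (4.7) among families driven at large scales.

## 5 Conclusions

The aim of this work was to derive the mechanism of the joint cascade from the equations of motion. Energy dissipated in one channel entails a large dissipation of helicity, which the other channel must match. Lemma 2 prevents it from doing so with a weak, widespread excitation far below the viscous scale. Each channel therefore bounds the whole energy dissipation, and each must be rough if that dissipation is anomalous. Under a Kolmogorov upper bound, the laws (1.2) of Chen, Chen and Eyink follow with no assumption on the helicity spectrum. Under Nelkin's relation, the two channels share an anomalous exponent.

Three questions remain open here. We have not proved that the *net* helicity flux stays equal to $\delta$ between $k_H$ and $k_E$. That prediction of [5] concerns the small difference between two divergent fluxes, and is finer than (4.13). We do not know whether item 2 of the Corollary extends to $p=3$, which would give $\zeta_3^+=\zeta_3^-=1$. Nor do we know whether the bound $\zeta_4^\pm\le2$ can be attained with large-scale forcing.

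## References

1. F. Waleffe, "The nature of triad interactions in homogeneous turbulence," Phys. Fluids A **4**, 350 (1992).
2. A. Brissaud, U. Frisch, J. Leorat, M. Lesieur, and A. Mazure, "Helicity cascades in fully developed isotropic turbulence," Phys. Fluids **16**, 1366 (1973).
3. R. H. Kraichnan, "Helical turbulence and absolute equilibrium," J. Fluid Mech. **59**, 745 (1973).
4. P. D. Ditlevsen and P. Giuliani, "Dissipation in helical turbulence," Phys. Fluids **13**, 3508 (2001); "Cascades in helical turbulence," Phys. Rev. E **63**, 036304 (2001).
5. Q. Chen, S. Chen, and G. L. Eyink, "The joint cascade of energy and helicity in three-dimensional turbulence," Phys. Fluids **15**, 361 (2003).
6. T. Lessinnes, F. Plunian, R. Stepanov, and D. Carati, "Dissipation scales of kinetic helicities in turbulence," arXiv:1009.5554.
7. A. Alexakis, "Helically decomposed turbulence," arXiv:1606.02540.
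8. L. Biferale, S. Musacchio, and F. Toschi, "Inverse energy cascade in three-dimensional isotropic turbulence," Phys. Rev. Lett. **108**, 164501 (2012).
9. G. Sahoo, F. Bonaccorso, and L. Biferale, "Role of helicity for large- and small-scale turbulent fluctuations," arXiv:1506.04906.
10. L. Biferale and E. S. Titi, "On the global regularity of a helical-decimated version of the 3D Navier–Stokes equations," arXiv:1303.1215.
11. J. Neustupa and P. Penel, "Regularity of a weak solution to the Navier–Stokes equations via one component of a spectral projection of vorticity," arXiv:1207.3692.
12. Z. Lei, F.-H. Lin, and Y. Zhou, "Structure of helicity and global solutions of incompressible Navier–Stokes equation," arXiv:1505.00142.
13. N. Lerner and F. Vigneron, "On some properties of the curl operator and their consequences for the Navier–Stokes system," arXiv:2203.07950.
14. C. R. Doering and C. Foias, "Energy dissipation in body-forced turbulence," J. Fluid Mech. **467**, 289 (2002).
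15. M. Linkmann, "Effects of helicity on dissipation in homogeneous box turbulence," arXiv:1808.09946.
16. P. Constantin, W. E, and E. S. Titi, "Onsager's conjecture on the energy conservation for solutions of Euler's equation," Commun. Math. Phys. **165**, 207 (1994).
17. T. D. Drivas and G. L. Eyink, "An Onsager singularity theorem for Leray solutions of incompressible Navier–Stokes," arXiv:1710.05205.
18. L. De Rosa, T. D. Drivas, M. Inversi, and P. Isett, "Intermittency and dissipation regularity in turbulence," arXiv:2502.10032.
19. R. H. Kraichnan, "Intermittency in the very small scales of turbulence," Phys. Fluids **10**, 2080 (1967).
20. A. Vasseur, "Higher derivatives estimate for the 3D Navier–Stokes equation," Ann. Inst. H. Poincaré C **27**, 1189 (2010).
21. P. L. Johnson, "Energy transfer from large to small scales in turbulence by multiscale nonlinear strain and vorticity interactions," Phys. Rev. Lett. **124**, 104501 (2020).
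22. J. C. Robinson, J. L. Rodrigo, and W. Sadowski, *The Three-Dimensional Navier–Stokes Equations* (Cambridge University Press, 2016).
23. M. Nelkin, "Multifractal scaling of velocity derivatives in turbulence," Phys. Rev. A **42**, 7226 (1990).
24. Z.-S. She and E. Lévêque, "Universal scaling laws in fully developed turbulence," Phys. Rev. Lett. **72**, 336 (1994).
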